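\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pf}{\noindent{\bf Proof }}

\title{\Large\bf Symmetric chains, square-zero matrices, and quotients of the subspace lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canfield and Mason conjectured that every quotient of a Boolean algebra by a
permutation group has a symmetric chain decomposition (SCD). We prove the
analog for complex vector spaces: every finite quotient of the subspace
lattice by a linear algebraic group has an SCD. The decomposition is canonical,
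its chains being indexed by components of varieties of square-zero matrices.
For a parabolic subgroup it is the de Bruijn-Tengbergen-Kruyswijk decomposition
of a product of chains. Over a finite field the same matrices give a uniform
cover by symmetric chains for a large class of quotients. This class includes
the quotient by any group of triangular matrices, provided the characteristic
is at least the dimension.
\end{abstract}

\section{Introduction}

Symmetric Jordan bases are the linear analog of symmetric chain decompositions.
Srinivasan {\bf\cite{sr}} obtained an explicit one for a product of chains by
linearizing the construction of de Bruijn, Tengbergen, and Kruyswijk (BTK)
{\bf\cite{btk}}. The linear objects behave well under group actions, since the
up operator can be restricted to the invariants. No such device is known for the
chains themselves. In this paper we give one for algebraic groups acting on
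subspaces.

Let $P$ be a finite graded poset whose elements have ranks in $\{0,\ldots,n\}$.
A {\em symmetric chain} is a chain with exactly one element of each rank
$k,k+1,\ldots,n-k$, for some $k\leq n/2$, and no other elements. A
{\em symmetric chain decomposition} (SCD) is a partition of $P$ into symmetric
chains. A {\em uniform symmetric chain cover} is a list of symmetric chains,
with repetitions allowed, that covers every element the same positive number of
times. If a group $G$ acts on a poset by rank preserving automorphisms, the
{\em quotient} is the set of orbits, with $O\leq O'$ when some element of $O$ is
below some element of $O'$.

Let $B(n)$ be the Boolean algebra and let $G\subseteq S_n$. Linear algebra shows
that $B(n)/G$ is rank symmetric, rank unimodal, and strongly Sperner, and the
same holds for quotients of the lattice of subspaces of $\F_q^n$; see Stanley
{\bf\cite{s2}}. Canfield and Mason {\bf\cite{cm}} conjectured that $B(n)/G$ has
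an SCD. This includes Stanley's problem {\bf\cite{s1}} on the lattice $L(a,b)$ of
partitions in an $a\times b$ rectangle. Among the known cases are necklaces
(Griggs, Killian, and Savage {\bf\cite{gks}}, Jordan {\bf\cite{j}}) and
$L(6,b)$ (Wen {\bf\cite{w}}). The general passage from linear structure to
chains is the subject of recent work of Harman, Rosas, Troutman, and Wu
{\bf\cite{hrtw}}.

For a vector space $V$ of dimension $n$, let $L(V)$ be the lattice of subspaces,
graded by dimension. Thus $L(V)_r$ is a Grassmannian. Take $V=\C^n$ and let $G$
be a Zariski closed subgroup of $GL(V)$, not necessarily connected or reductive.
Let $\g$ be its Lie algebra and let $\g^\perp\subseteq\End(V)$ be the orthogonal
of $\g$ under the form $\tr(xy)$. For $0\leq k\leq n/2$ define
$$Z_k=\{x\in\g^\perp\;:\;x^2=0,\ \operatorname{rank}x=k\}.$$
The group $G$ acts on $Z_k$ by conjugation. The following result is proved in
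Section 2.

\begin{thm}\label{mt1}
Suppose that $G$ has finitely many orbits on $L(V)_{\lfloor n/2\rfloor}$. Then
$L(V)/G$ is finite and has a canonical SCD. The chains starting at rank $k$
correspond bijectively to the $G$-orbits of irreducible components $Y$ of $Z_k$
of dimension $k(n-k)$. The chain of $Y$ consists of the orbits of the members of
the flag
$$\im x=W_k\subset W_{k+1}\subset\cdots\subset W_{n-k}=\ker x,$$
for a generic pair consisting of an element $x\in Y$ and such a flag.
\end{thm}

We deduce this from Theorem \ref{gt}, which applies to every $G$, with orbits
replaced by the families of orbits that depend on the largest number of
parameters. For irreducible groups with finitely many orbits on subspaces see
{\bf\cite{glms}}.

The proof counts the components of a conormal variety in two ways. This idea is
due to Steinberg {\bf\cite{st}}, who used it to realize the Robinson-Schensted
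correspondence. It also underlies the Lagrangian constructions of
representations and crystals by Ginzburg {\bf\cite{g}}, Kashiwara and Saito
{\bf\cite{ks}}, Nakajima {\bf\cite{n}}, and Malkin {\bf\cite{m}}. Actions of one
group on different flag varieties were compared through nilpotent matrices by
Avdeev and Petukhov {\bf\cite{ap}}. The contribution here is the application to
symmetric chains in quotient posets, for an arbitrary group.

Let $k_1+\cdots+k_m=n$ and let $M(m,k_1,\ldots,k_m)$ be the set of integer vectors
$(a_1,\ldots,a_m)$ with $0\leq a_s\leq k_s$, ordered componentwise. The next
result, proved in Section 3, shows that Theorem \ref{mt1} extends the BTK
construction. In the language of crystals it corresponds to the tensor product
rule of {\bf\cite{m,n}} for $\mathrm{sl}(2,\C)$. We give a direct proof.

\begin{thm}\label{mt2}
Let $G$ be the stabilizer of a flag $0=F_0\subset\cdots\subset F_m=V$ with
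$\dim F_s/F_{s-1}=k_s$. Then $L(V)/G\cong M(m,k_1,\ldots,k_m)$, and the SCD of
Theorem \ref{mt1} is the BTK decomposition in its bracketing form.
\end{thm}

Over a finite field there are no generic elements. In Section 4 we sum over all
the square-zero matrices instead, in the manner of the orbit method
{\bf\cite{k}}, and obtain the following.

\begin{thm}\label{mt3}
Let $V=\F_q^n$ and let $p$ be the characteristic. Let $G\subseteq GL(V)$ have a
normal Sylow $p$-subgroup $U$, and suppose that the eigenvalues of all elements
of $G$ lie in $\F_q$. Assume that $p\geq n$, or that $\{u-1:u\in U\}$ is closed
under addition. Then $L(V)/G$ has a uniform symmetric chain cover.
\end{thm}

For $p\geq n$ this applies to every group of upper triangular matrices. For all
$p$ it applies to every group $1+J$, where $J$ is a nilpotent algebra of matrices.

These results do not settle the conjecture of Canfield and Mason for Boolean
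algebras, or Stanley's problem. Nor do we know whether the cover in Theorem
\ref{mt3} can always be replaced by a partition.

\section{The canonical decomposition}

In this section $G$ is any closed subgroup of $GL(V)$, $V=\C^n$. For
$W\in L(V)_r$ put
$$\p_W=\{a\in\End(V):aW\subseteq W\},\qquad
N(W)=\{x\in\g^\perp:\im x\subseteq W\subseteq\ker x\}.$$

\begin{lemma}\label{l1}
We have $\dim N(W)=r(n-r)-\dim GW$.
\end{lemma}
\pf Writing matrices in a basis adapted to $W$ shows that
\begin{equation}\label{perp}
\p_W^\perp=\{x:\im x\subseteq W\subseteq\ker x\},\qquad\dim\p_W^\perp=r(n-r).
\end{equation}
So $N(W)=(\g+\p_W)^\perp$ has dimension $r(n-r)-\dim\g/(\g\cap\p_W)$. In
characteristic zero $\g\cap\p_W$ is the Lie algebra of the stabilizer of $W$ in
$G$. The result follows. $\Box$

The sets $X_{r,d}=\{W\in L(V)_r:\dim GW=d\}$ are locally closed and $G$-stable. A
{\em family} of rank $r$ is the union of the (finitely many) $G$-translates of an
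irreducible component $X$ of some $X_{r,d}$. We say that it has $\dim X-d$
{\em parameters}. Let $\mu_r$ be the largest number of parameters of a family of
rank $r$, and put $\mu=\max_r\mu_r$.

Suppose that $\dim X=d$. Every orbit of the identity component of $G$ in $X$ is
then open and dense in $X$, so there is only one such orbit. Hence a family with
no parameters is a single $G$-orbit, and $\mu_r=0$ if and only if $G$ has finitely
many orbits on $L(V)_r$.

Let $P(G)$ be the finite set of families with exactly $\mu$ parameters. We order
it by letting a family of rank $r+1$ cover a family of rank $r$ when some member
of the first contains some member of the second. If $\mu=0$ then $P(G)=L(V)/G$.

\begin{thm}\label{gt}
(i) For $0\leq r\leq n$ we have
$$\mu_r=\max\{\dim Z_k-k(n-k)\;:\;0\leq k\leq\min(r,n-r),\ Z_k\neq\emptyset\}.$$
In particular, $\mu=\mu_{\lfloor n/2\rfloor}$.

\noindent(ii) The poset $P(G)$ has an SCD whose chains starting at rank $k$
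correspond bijectively to the $G$-orbits of irreducible components $Y$ of $Z_k$
of dimension $k(n-k)+\mu$. For a generic pair consisting of $x\in Y$ and a complete
flag from $\im x$ to $\ker x$, the members of the flag lie in the successive
families of the chain of $Y$.
\end{thm}
\pf Consider the variety
$$\Lambda_r=\{(W,x)\;:\;W\in L(V)_r,\ x\in N(W)\}.$$
We partition it into finitely many $G$-stable locally closed pieces in two ways.

(a) Partition according to $d=\dim GW$. By Lemma \ref{l1}, the piece over
$X_{r,d}$ is a vector bundle of rank $r(n-r)-d$. Its irreducible components are the
preimages $\Lambda(X)$ of the components $X$ of $X_{r,d}$, and
\begin{equation}\label{da}
\dim\Lambda(X)=r(n-r)+(\dim X-d).
\end{equation}

(b) Partition according to $k=\operatorname{rank}x$. Every $x\in N(W)$ has square
zero and rank at most $\min(r,n-r)$. Conversely, let $k\leq\min(r,n-r)$ and
$x\in Z_k$. The subspaces $W$ with $(W,x)\in\Lambda_r$ correspond to the subspaces
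of dimension $r-k$ of $\ker x/\im x$. The spaces $\ker x/\im x$ form a vector bundle
of rank $n-2k$ on $Z_k$. So the piece is a Grassmann bundle over $Z_k$, with
irreducible fibers of dimension
$$(r-k)(n-r-k)=r(n-r)-k(n-k).$$
Its irreducible components are the preimages $\Lambda_r(Y)$ of the components $Y$
of $Z_k$, and
\begin{equation}\label{db}
\dim\Lambda_r(Y)=r(n-r)+(\dim Y-k(n-k)).
\end{equation}

Computing $\dim\Lambda_r$ from (\ref{da}) and from (\ref{db}) proves (i).

Put $D=r(n-r)+\mu$, so that $\dim\Lambda_r\leq D$. For either partition, taking
closures is a bijection from the $D$-dimensional components of the pieces to the
$D$-dimensional components of $\Lambda_r$. Hence the condition
\begin{equation}\label{bij}
\overline{\Lambda(X)}=\overline{\Lambda_r(Y)}
\end{equation}
defines a $G$-equivariant bijection between the following two sets:
\begin{itemize}
\item the components $X$ of the varieties $X_{r,d}$ with $\dim X=d+\mu$;
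\item the components $Y$ of the varieties $Z_k$, $k\leq\min(r,n-r)$, with
$\dim Y=k(n-k)+\mu$.
\end{itemize}
Write $O_r(Y)$ for the family $GX$ determined by (\ref{bij}). The condition on
$\dim Y$ does not involve $r$, so $O_r(Y)$ is defined exactly for
$k\leq r\leq n-k$. As $Y$ runs over representatives of the $G$-orbits, the sets
$$C(Y)=\{O_k(Y),O_{k+1}(Y),\ldots,O_{n-k}(Y)\}$$
therefore partition $P(G)$.

It remains to show that $C(Y)$ is a chain. Let $\mathcal F(Y)$ be the variety of
tuples $(x,W_k,\ldots,W_{n-k})$ with $x\in Y$, $\dim W_r=r$, and
$$\im x=W_k\subset\cdots\subset W_{n-k}=\ker x.$$
It is a flag bundle over $Y$ and so is irreducible. For each $r$ the projection
$\mathcal F(Y)\rightarrow\Lambda_r(Y)$ is onto. In (\ref{bij}) both $\Lambda(X)$
and $\Lambda_r(Y)$ are open and dense in their common closure. Thus
$W_r\in O_r(Y)$ on a nonempty open subset of $\mathcal F(Y)$. The intersection of
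these finitely many open subsets is open and dense. Any point of it gives a flag
with $W_r\in O_r(Y)$ for all $r$, so $C(Y)$ is a symmetric chain. $\Box$

\medskip
\pf {\bf of Theorem \ref{mt1}} The hypothesis says that
$\mu_{\lfloor n/2\rfloor}=0$. By Theorem \ref{gt}(i) we have $\mu=0$. So $L(V)/G$ is
finite and equal to $P(G)$, and Theorem \ref{gt}(ii) applies. $\Box$

\section{The BTK decomposition}

The proof above gives a way to compute the chains. Suppose that $L(V)/G$ is
finite, and let $\rho(x)$ be the rank of a matrix depending linearly on $x$.
Assume that $\rho$ is invariant under $G$. By (\ref{bij}),
\begin{equation}\label{rule}
\mbox{if }GW\in C(Y),\mbox{ then $\rho$ has the same generic value on $N(W)$ and on $Y$.}
\end{equation}
In particular, the chain through $GW$ starts at the rank of a generic element of
$N(W)$.

We recall the bracketing description of the BTK chains, due to Greene and
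Kleitman {\bf\cite{gk}}. (Conventions differ in the order of the factors.) Given
$a\in M(m,k_1,\ldots,k_m)$, form a word with $m$ blocks, in which block $s$ consists
of $k_s-a_s$ right brackets followed by $a_s$ left brackets. Match brackets in the
usual way. For $s<t$, let $c_{st}(a)$ be the number of matched pairs with the left
bracket in block $s$ and the right bracket in block $t$. Two elements lie on the
same chain exactly when they have the same numbers $c_{st}$. That chain starts at
rank $\sum_{s<t}c_{st}$.

\medskip
\pf {\bf of Theorem \ref{mt2}} The orbit of $W$ is determined by the numbers
$a_s=\dim(W\cap F_s)/(W\cap F_{s-1})$. The number $a_s$ is the dimension of the image
of $W\cap F_s$ in $F_s/F_{s-1}$, so it is monotone in $W$. Any comparable pair of
vectors is realized by nested coordinate subspaces. Hence
$L(V)/G\cong M(m,k_1,\ldots,k_m)$.

Choose a basis $e_1,\ldots,e_n$ adapted to the flag. Represent $a$ by the span $W$
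of the $e_i$ for which position $i$ of the word holds a left bracket. We have
$\g^\perp=\{x:xF_s\subseteq F_{s-1}\mbox{ for all }s\}$. Within a block no left
bracket precedes a right bracket. So $N(W)$ consists of all matrices supported on
the pairs $(i,j)$ with $i<j$, a left bracket at $i$, and a right bracket at $j$.

For $s<t$ let $\rho_{st}(x)$ be the rank of the map induced by $x$ on $F_t/F_{s-1}$.
This function is $G$-invariant. Its generic value on $N(W)$ is the largest number of
disjoint pairs $(i,j)$ of the above kind inside blocks $s,\ldots,t$. This is the
number of matched pairs in that subword, namely
$$\sum_{s\leq s'<t'\leq t}c_{s't'}(a).$$
These sums determine the numbers $c_{st}(a)$. By (\ref{rule}), each chain $C(Y)$ is
therefore contained in a BTK chain. Both chains start at rank $\sum_{s<t}c_{st}$, and
both are symmetric, so they are equal. $\Box$

\begin{example}{\em
(i) Let $n=2b$ and let $G$ be the symplectic group. By Witt's theorem, the orbit of
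$W$ is determined by $i=\dim R$, where $R=W\cap W^\perp$, and by $2j=\dim W/R$. The
only restriction is $i+j\leq b$. The covers of $(i,j)$ are $(i+1,j)$ and $(i-1,j+1)$,
when these exist. So $(i,j)\mapsto(i+j,j)$ identifies the quotient with $L(2,b)$.
Here $N(W)\cong\bigwedge^2R$, whose generic rank is $2\lfloor i/2\rfloor$. The chains are
the sets of partitions with $\lambda_1-\lambda_2\in\{2s,2s+1\}$, for
$0\leq s\leq b/2$.

(ii) Let $V=A\oplus B$, with $\dim A=a$ and $\dim B=b$, and let
$G=GL(A)\times GL(B)$. An orbit is determined by $i=\dim W\cap A$, $j=\dim W\cap B$,
and $c=\dim W-i-j$. An element of $\g^\perp$ is a pair of maps $A\rightarrow B$ and
$B\rightarrow A$. On $N(W)$ their generic ranks are
$$u=\min(a-i-c,\,j),\qquad v=\min(b-j-c,\,i).$$
The square-zero pairs with given ranks form a single $G$-orbit. So two orbits of
subspaces lie on the same chain if and only if they have the same $u$ and $v$.
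}\end{example}

\section{Finite fields}

Now let $V=\F_q^n$. Call a function on $L(V)$ {\em decomposable} if it is a linear
combination, with nonnegative rational coefficients, of characteristic functions of
symmetric chains. For $x\in\End(V)$ with $x^2=0$ and $W\in L(V)_r$ define
$$\phi_x(W)=\left\{\begin{array}{ll}
q^{-r(n-r)}&\mbox{if }\im x\subseteq W\subseteq\ker x,\\
0&\mbox{otherwise.}\end{array}\right.$$

\begin{lemma}\label{l2}
The function $\phi_x$ is decomposable.
\end{lemma}
\pf Let $k=\operatorname{rank}x$ and $l=n-2k$. For $0\leq i\leq l$, the sum of
$\phi_x$ over $L(V)_{k+i}$ is
$$m_i=q^{-k(n-k)-i(l-i)}{l\brack i}_q
=q^{-k(n-k)}\prod_{j=1}^i\frac{1-q^{-(l-j+1)}}{1-q^{-j}}.$$
Thus $m_i=m_{l-i}$, and $m_i\geq m_{i-1}$ for $i\leq l/2$ (we take $m_{-1}=0$).

Let $\psi_i$ be the average of the characteristic functions of all saturated chains
from rank $k+i$ to rank $n-k-i$ in the interval $[\im x,\ker x]$. The group
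$GL(\ker x/\im x)$ is transitive on each rank of this interval. So $\psi_i$ is
constant on each such rank, with sum $1$ on the ranks $k+i,\ldots,n-k-i$ and sum $0$
on the others. It follows that
$\phi_x=\sum_{i\leq l/2}(m_i-m_{i-1})\psi_i$. $\Box$

\begin{lemma}\label{l3}
Let $V=V_1\oplus\cdots\oplus V_m$ and let $A$ be an additive subgroup of
$E=\End(V_1)\oplus\cdots\oplus\End(V_m)$. Put
$\omega_A(W)=\#\{a\in A:aW\subseteq W\}$ if $W=\bigoplus_i(W\cap V_i)$, and
$\omega_A(W)=0$ otherwise. Then $\omega_A$ is decomposable.
\end{lemma}
\pf Take orthogonals in $E$ with respect to the nondegenerate $\F_p$-bilinear form
$\operatorname{Tr}_{\F_q/\F_p}\tr(xy)$. Let $W=\bigoplus_iW_i$ with
$W_i\subseteq V_i$, and put $\p=\bigoplus_i\p_{W_i}$. Formula (\ref{perp}) holds over
$\F_q$ and describes each summand of $\p^\perp$. Since
$|A^\perp\cap\p^\perp|=|E|/|A+\p|$, we have
$$\omega_A(W)=|A\cap\p|=|A|\,\frac{|A^\perp\cap\p^\perp|}{|\p^\perp|}
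=|A|\sum_{x}\phi_{x_1}(W_1)\cdots\phi_{x_m}(W_m).$$
The sum is over all $x=(x_1,\ldots,x_m)\in A^\perp$ with $x^2=0$, a set which does not
depend on $W$.

By Lemma \ref{l2}, $\omega_A$ is thus a nonnegative rational combination of
characteristic functions of sets $\{\bigoplus_iW_i:W_i\in C_i\}$, where $C_i$ is a
symmetric chain in $L(V_i)$. Such a set is a product of chains whose lowest and
highest ranks add up to $n$. The BTK construction partitions it into symmetric
chains of $L(V)$. $\Box$

\medskip
\pf {\bf of Theorem \ref{mt3}} Let $\omega(W)$ be the order of the stabilizer of $W$
in $G$. We first show that $\omega$ is decomposable.

Every $g\in G$ is uniquely a product $su$ of commuting elements, where $s$ has order
prime to $p$ and $u$ has order a power of $p$. Both are powers of $g$. So $g$ fixes $W$
if and only if $s$ and $u$ do. Since $U$ is a normal Sylow subgroup, the elements
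$u$ that occur with a given $s$ form the group $U_s$ of elements of $U$ commuting
with $s$.

Fix $s$. By hypothesis it is diagonalizable over $\F_q$. Let $V_1,\ldots,V_m$ be its
eigenspaces. Then $s$ fixes $W$ if and only if $W=\bigoplus_i(W\cap V_i)$, and $U_s$
preserves each $V_i$. We now consider two cases.

(a) $\{u-1:u\in U\}$ is closed under addition. Then $A_s=\{u-1:u\in U_s\}$ is an
additive group, being the intersection of this set with the centralizer of $s$.

(b) $p\geq n$. The group $U_s$ is conjugate to a group of unitriangular matrices.
The logarithm and exponential, truncated after degree $n-1$, are defined and mutually
inverse. By the Lazard correspondence {\bf\cite{l}}, when $p\geq n$ the logarithm
carries each subgroup of the unitriangular group onto a Lie subring. So
$A_s=\log U_s$ is an additive group.

In both cases $U_s$ is in bijection with $A_s$, and corresponding matrices are
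polynomials in each other. Hence they have the same invariant subspaces. Summing over
the elements $s\in G$ of order prime to $p$ gives
$$\omega=\sum_s\omega_{A_s},$$
which is decomposable by Lemma \ref{l3}.

Write $\omega=\sum_Cc_C1_C$, where $C$ runs over the symmetric chains of $L(V)$ and
the $c_C$ are nonnegative rationals. The image of each $C$ in $L(V)/G$ is a symmetric
chain, and $C$ meets each orbit at most once. For every orbit $O$ we therefore have
$$\sum_{C\,:\,C\cap O\neq\emptyset}c_C=\sum_{W\in O}\omega(W)=|G|.$$
Clearing denominators gives a uniform symmetric chain cover of $L(V)/G$. $\Box$

\end{document}
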